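# The bulk–edge correspondence with its boundary anomaly: arbitrary coasts, disordered media and mixed-order systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For continuum Hamiltonians, the number of edge modes depends on the boundary condition and can differ from the bulk Chern number. We prove an index theorem that accounts for the difference without any translation invariance. The coefficients are bounded and measurable, the system may have mixed order, and the boundary need only be smooth near one point. The edge index exists exactly when the Shapiro–Lopatinskii condition holds at that point. It then equals a bulk Fredholm index plus a difference of two relative Morse indices of the principal part frozen there. Equivalently, the boundary condition selects a compactification of momentum space for which the correspondence is exact. We apply this to odd-viscous shallow water along curved coasts, and to the Kelvin wave along rough coasts.

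## 1. Introduction

The bulk–edge correspondence fails for rotating shallow water with odd viscosity [TDV, GJT] and for regularized Dirac operators [JT]. Graf and Tarantola [GT] charted the failure for the local boundary conditions of the shallow-water model on a half-plane. Their indices are defined through momentum along the coast. Topological protection, however, concerns irregular coasts and inhomogeneous media, where this momentum is not conserved. We determine what replaces the correspondence there.

**Best previous results.**

- Kellendonk and Stoiber [KS] treat half-spaces, allowing ergodic potentials. They prove a relative correspondence for Hamiltonians with a common boundary condition, and compare boundary conditions through von Neumann unitaries. This gives a corrected correspondence for translation-invariant boundary conditions under affiliation hypotheses.
- Bal [Bal] proves an absolute formula on the half-plane for elliptic systems of a single order. The coefficients are smooth, constant in the bulk, and independent of the tangential variable outside a compact set. Shallow water is not elliptic in this sense, because of its flat band.
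- Curved edges have been treated in settings without an anomaly, such as lattice models and Landau Hamiltonians [Ku, LT, DZ].
- Venaille and Delplace [VD] relate the inviscid Kelvin wave on a straight coast to a Chern number.

**What is new.** Theorem 1 is an absolute formula,
$$\text{edge index}=\text{bulk index}+\text{local anomaly}.$$
It allows curved or rough boundaries, boundary conditions that vary along the coast, a disordered bulk, and mixed-order systems with flat bands. It also gives a necessary and sufficient condition for the edge index to exist. Theorems 11 and 12 evaluate the formula for shallow water with and without odd viscosity. Theorem 13 treats all even dimensions.

That an elliptic boundary condition trivializes the principal symbol is an idea of Atiyah and Bott [AB]. We use it through the boundary symbol algebra of [BdM, MNS]. The operator $A+i\chi$ below is a standard device from partitioned-manifold index theory [Hi].

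We assume a spectral gap throughout. Mobility gaps, unbounded vector potentials and symmetry-protected indices are not treated. On the half-plane, [Bal] also allows some boundary conditions outside our two classes.

## 2. The main theorem

Write $D=-i\nabla$, $\xi=(k,l)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\mathbb B$ be the closed disc obtained by adding the circle of directions to the $\xi$-plane. Forms are regarded as operators into the dual space.

### 2.1 Operators

Fix an open set $\Omega\subset\mathbb R^2$, an energy $E\in\mathbb R$ and weights $m_1,\dots,m_N\ge0$. The bulk is a Hermitian form $h_b$ on $V_b=\bigoplus_jH^{m_j}(\mathbb R^2)$. The system with boundary is a Hermitian form $h$ on a space $V\subset L^2(\Omega)^N$. There are two types.

**Type I (mixed order).** The $m_j$ are integers, and
$$h_b(\psi,\psi')=\sum_{i,j}\ \sum_{|\alpha|\le m_i,\ |\alpha'|\le m_j}\int\overline{D^\alpha\psi_i}\;c_{ij}^{\alpha\alpha'}D^{\alpha'}\psi'_j,\qquad c_{ij}^{\alpha\alpha'}\in L^\infty .$$
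The space $V$ is closed in $\bigoplus H^{m_j}(\Omega)$, contains $C_c^\infty(\Omega)^N$, and is stable under multiplication by $C_b^\infty(\Omega)$. The form $h$ has the same shape and agrees with $h_b$ on $C_c^\infty(\Omega)^N$. Its coefficients may differ from those of $h_b$, so boundary integrals are included by Stokes' theorem. Schrödinger operators, regularized Dirac operators and both shallow-water models are of this type.

**Type II (first order).** All $m_j=\frac12$, and $h_b$ is the form of a uniformly elliptic operator $\frac12\sum_{\mu=1}^2(c_\mu D_\mu+D_\mu c_\mu)+c_0$. The coefficients are bounded Hermitian matrices, and $c_1,c_2$ are Lipschitz. The form $h$, on $V=\operatorname{Dom}|H|^{1/2}$, belongs to a self-adjoint realization $H$ on $\Omega$ whose domain is stable under $C_b^\infty(\Omega)$.

In either type we may add *trivial bands*: decoupled components of weight zero on which $H=E\pm1$. They change none of the indices below. We make three assumptions.

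**(H1) Self-adjointness.** $h-\zeta:V\to V^*$ is invertible for some nonreal $\zeta$.

This is automatic in type II. It defines a self-adjoint operator $H$, and by the resolvent identity it then holds for all $\zeta\notin\operatorname{spec}H$.

**(H2) Bulk gap.** $h_b-E:V_b\to V_b^*$ is invertible.

**(H3) One regular point.** Near some $p\in\partial\Omega$, the set $\Omega$ is a smooth domain. We take $p=0$, with inner normal along the $y$-axis.

- In type I, the top-order coefficients of $h$ and $h_b$ are continuous at $p$. Near $p$, in a smooth frame mixing only components of equal weight, $V$ is defined by requiring $\psi_j$ to vanish to an integer order $r_j\in[0,m_j]$ on $\partial\Omega$. Let $V_p$ be the corresponding space on the half-plane $y>0$.
- In type II, $\operatorname{Dom}H$ agrees near $p$ with $\{\psi\in H^1:\psi|_{\partial\Omega}\in\mathcal N\}$. Here $\mathcal N$ is a smooth bundle of $N/2$-planes, isotropic for the normal coefficient. Choose a basis whose second half spans $\mathcal N(p)$ and whose first half spans an isotropic complement. Put $r_j=\frac12$ on the first half and $r_j=0$ on the second. Let $V_p$ consist of the $H^{1/2}$ functions on the half-plane whose first $N/2$ components stay in $H^{1/2}$ when extended by zero.

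Changes of basis act on the forms $h-E$ and $h_b-E$, and need not be unitary. The boundary and the boundary condition can be straightened in a bounded neighbourhood $B$ of $p$ by a substitution
$$\Psi\psi=\Xi\cdot(\psi\circ\Phi),\qquad \Phi(0)=0,\quad d\Phi(0)=1,\quad \Xi(0)=1. \tag{1}$$
The diffeomorphism $\Phi$ and the invertible matrix $\Xi$ are smooth, and trivial outside a compact set.

Let $a_p$ be the form on $V_p$ obtained by freezing the top-order terms of $h-E$ at $p$. It contains $E$ if some $m_j=0$. Its symbol $a(\xi)$ is the principal symbol of $h_b-E$ at $p$. Testing (H2) on wave packets concentrating at $p$ shows that $a(\xi)$ is invertible for $\xi\ne0$.

Replacing $D_x$ by $\pm1$ in $a_p$ gives forms $a_\pm$ on a space $\mathcal V$ of functions on the half-line. The **Shapiro–Lopatinskii condition** says that both are nondegenerate.

### 2.2 The edge index

A *cut at $p$* is a smooth function $\chi:\Omega\to[-1,1]$ with the following properties.

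1. The closure $Z$ of $\{|\chi|<1\}$ meets $\partial\Omega$ only inside $B$. In $B$, $\chi$ is smooth up to the boundary, and $p$ is its only boundary zero.
2. All derivatives of $\chi$ tend to zero at infinity.
3. The function $\omega=-e^{-i\pi\chi}$, extended by $1$ outside $\Omega$, has winding number one on large circles.

For example, a cut exists if $\partial\Omega$ is a properly embedded continuous line and $\Omega$ contains an infinite sector. Join $p$ to the axis of the sector and let $\chi$ change sign across this path. On the half-plane one can take $\chi=s(x/\langle y\rangle)$, where $s$ is smooth, odd, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. In general, *sharpening* a cut means replacing $\chi$ by $s(\chi/\epsilon)$.

Let $g:[-\infty,\infty]\to[0,1]$ be continuous, nonincreasing and onto, with $g^{-1}(\frac12)=\{E\}$. The edge index is
$$\mathcal I=\operatorname{ind}\Big(1+\tfrac{1+\chi}{2}\big(e^{2\pi ig(H)}-1\big)\Big). \tag{2}$$
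This is the usual index form of the edge conductance [KRS]. With translation invariance, it counts the edge branches crossing $E$ downwards minus those crossing upwards. If $\mathcal I\ne0$, then $E\in\operatorname{spec}_{\rm ess}H$, since otherwise $e^{2\pi ig(H)}-1$ is compact for steep $g$.

### 2.3 The bulk index

A *compactification* is a map $t:\mathbb R^2\to GL_N$ such that

- $\operatorname{diag}(\langle\xi\rangle^{m_j})\,t(\xi)$ extends to a continuous map $\mathbb B\to GL_N$;
- $t^*at$ tends at infinity to a constant Hermitian involution $J$.

It is thus a change of variables that makes the principal symbol independent of direction. The operator $A_t=t(D)^*(h_b-E)t(D)$ is bounded and invertible on $L^2(\mathbb R^2)^N$. With $\omega_0=(x+iy)/|x+iy|$, define
$$C(t)=\operatorname{ind}\big(1+1_{(-\infty,0)}(A_t)\,(\omega_0-1)\big). \tag{3}$$
Lemma 8 shows that this operator is Fredholm. It involves neither $\Omega$ nor the boundary condition.

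### 2.4 The anomaly

Let $W(b)=1_+b(D)1_+$ be the compression of a Fourier multiplier to $y>0$. Put $\lambda_\pm=\langle k\rangle\pm il$ and
$$\theta=\operatorname{diag}\big(\lambda_+^{-r_j}\lambda_-^{r_j-m_j}\big),\qquad \Theta=\operatorname{diag}\big(W(\lambda_+^{-r_j})\,W(\lambda_-^{r_j-m_j})\big).$$
Then $\Theta:L^2(\mathbb R^2_+)^N\to V_p$ is the standard order-reducing isomorphism [Es]. Let $\vartheta:L^2(\mathbb R_+)^N\to\mathcal V$ be its fibre at $k=0$. Set $\mathfrak a_\pm=\vartheta^*a_\pm\vartheta$, with negative spectral projections $\mathfrak p_\pm$.

Write $t=\theta w$. By Lemma 10, $\theta^*a\theta$ has the same limit in the two normal directions. The group $U(J)=\{\gamma:\gamma^*J\gamma=J\}$ is connected. So, after multiplying $t$ by a map $\mathbb B\to U(J)$, we may assume that $w$ also has the same limit in both. We then call $t$ *normalized*.

Put $w_\pm(l)=\lim_{R\to\infty}w(\pm R,Rl)$ and $P_0=(1-J)/2$. Define
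$$\mu_\pm=-\operatorname{ind}\big(\mathfrak p_\pm W(w_\pm):L^2(\mathbb R_+,\operatorname{ran}P_0)\to\operatorname{ran}\mathfrak p_\pm\big),\qquad \mathcal A(t)=\mu_+-\mu_- . \tag{4}$$
These are Toeplitz-type operators with invertible symbols, hence Fredholm. If $a(\xi)>0$, then $\mu_\pm$ is the Morse index of $a_\pm$. In general it is the Morse index relative to $t$.

### 2.5 Statements

**Theorem 1.** *Assume (H1)–(H3), and let $\chi$ be a cut at $p$.*

*(a) The operator in (2) is Fredholm if and only if the Shapiro–Lopatinskii condition holds at $p$.*

*(b) In that case, for every compactification $t$,*
$$\boxed{\ \mathcal I=C(t)+\mu_+-\mu_-\ }$$

*(c) In that case, after adding trivial bands, the frozen problem $(V_p,a_p)$ determines a compactification $t_*$ such that $\mathcal I=C(t_*)$ for every system with this frozen problem.*

The next result identifies $C(t)$ with the familiar bulk invariants.

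**Proposition 2.**

*(i) $C(t)$ is constant under norm-continuous deformations of $h_b-E$ and $t$ that preserve the hypotheses.*

*(ii) Suppose the coefficients are constant, and let $\mathcal E$ be the Bloch bundle below $E$. Projecting $t|_{\operatorname{ran}P_0}$ to $\mathcal E$ gives a frame near infinity. Then $C(t)$ is the winding number of its determinant relative to a global frame, that is, the Chern number of $\mathcal E$ compactified by $t$.*

*(iii) Suppose $H_b=H_0(D)+Q$, where $H_0$ also satisfies (H2), and $Q$ is a bounded potential whose block on the weight-zero components vanishes. If $t=|H_0-E|^{-1/2}$ is a compactification, then $C(t)$ is the Hall index of [BES, ASS]:*
$$C(t)=\operatorname{ind}\big(1+1_{(-\infty,E)}(H_b)(\omega_0-1)\big).$$

The anomaly cannot change along a coast unless waves accumulate somewhere.

**Corollary 3.** *Suppose Theorem 1(b) applies at two points, with cuts that agree outside a bounded set $\Omega_0$. If the two right-hand sides differ, then $1_{\Omega_0}1_{(E-\epsilon,E+\epsilon)}(H)$ is noncompact for every $\epsilon>0$.*

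*Proof.* Otherwise, for steep $g$, the two operators (2) differ by a compact operator. ∎

## 3. Localization along the cut

Write $R\equiv R'$ if $R-R'$ is compact. We use two algebras of multipliers:

- $\mathcal S$, the bounded smooth functions on the plane whose derivatives all vanish at infinity;
- $\mathcal M$, the functions $F(\chi)+\phi$ on $\Omega$, with $F$ smooth and $\phi\in C_c^\infty(B)$.

A bounded operator is *local* if it commutes modulo compacts with $\mathcal M$ (over $\Omega$), with $\mathcal S$ (over the plane), or with $C_c^\infty(\mathbb R^2)$ (over the half-plane). By the pseudodifferential calculus and uniform approximation, powers of $\langle D\rangle$ are local between Sobolev spaces, and so is $b(D)$ for $b\in C(\mathbb B)$. Also, $\phi\,b(D)$ is compact if $\phi$ and $b$ vanish at infinity.

Let $B_\delta$ be the disc of radius $\delta$ about $p$. Choose $\phi_\delta\in C_c^\infty(B_{2\delta};[0,1])$ equal to $1$ on $B_\delta$. For local operators, write
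$$R\sim R'\quad\text{if}\quad\|\phi_\delta(R-R')\phi_\delta\|_{\rm ess}\to0\ \text{ as }\delta\to0 .$$
We then say that $R$ and $R'$ have the same *germ at $p$*.

**Lemma 4.**

*(a) The form $h$ is local, and $\phi^*\equiv\bar\phi$ on $V$ for $\phi\in\mathcal M$. The same holds for $h_b$, $V_b$ and $\mathcal S$.*

*(b) A function $\psi\in\mathcal S$ with support in $\Omega$ maps $V\to V_b$ and $V_b\to V$ boundedly, and $\psi h\psi=\psi h_b\psi$.*

*(c) We have $h_b-E\sim a(D)$. After the substitution (1), functions in $C_c^\infty(B)$ map $V\to V_p$ and $V_p\to V$ boundedly, and $h-E\sim a_p$.*

*Proof. Type I.* Each term of $h(\phi\,\cdot,\cdot)-h(\cdot,\bar\phi\,\cdot)$ contains a derivative of $\phi$ and a factor of less than top order. The derivatives of $\phi$ vanish at infinity, and their supports meet $\partial\Omega$ only in $B$. Rellich's theorem gives compactness. The same argument applies to the inner product of $V$, proving (a). Part (b) follows by density. In (c), the localized lower-order terms are compact and the top-order coefficients are continuous at $p$.

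*Type II.* The commutator $[H,\phi]$ is multiplication by a bounded function vanishing at infinity. By interior regularity and (H3), $[H,\phi](H\pm i)^{-1}$ is compact. Hence $h$ is local. Next use
$$\langle H\rangle^{-1/2}=c\int_0^\infty s^{-1/4}(1+s+H^2)^{-1}\,ds .$$
The operator $\langle H\rangle^{1/2}[\phi,(1+s+H^2)^{-1}]$ is compact, with norm $O((1+s)^{-5/4})$. So $\langle H\rangle^{1/2}\phi\langle H\rangle^{-1/2}\equiv\phi$, proving (a).

The mapping statements hold for $L^2$ and for the operator domains. They follow for the form domains by interpolation, using $[L^2,H^1_0]_{1/2}=H^{1/2}_{00}$. Finally, the difference between the operator and its frozen version, cut off on both sides by $\phi_\delta$, has first-order coefficients $O(\delta)$ and bounded zero-order coefficients supported in $B_{2\delta}$. Its norm $H^1\to L^2$ tends to zero by the Sobolev inequality. Symmetry, duality and interpolation give the same for its form norm. ∎

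By (a), the local operators form a $C^*$-algebra. Moreover $\|\phi\|_{\rm ess}\le\sup|\phi|$, because $c^2-|\phi|^2$ is the square of a real multiplier when $c>\sup|\phi|$. Thus $\sim$ respects sums, products, adjoints and continuous functional calculus. In particular $A_t\sim J$.

Let $\mathcal J$ be the closed ideal of local operators generated by $\chi$ and the compacts. Operators between different spaces are treated as operators on their direct sum.

**Lemma 5.** *Let $A$ be self-adjoint and local over $\Omega$. Then $A+i\chi$ is Fredholm if and only if $A$ is invertible modulo $\mathcal J$. The integer*
$$\tau(A)=\operatorname{ind}(A+i\chi)$$
*is additive, homotopy invariant, and unchanged by sharpening. It depends only on $A$ modulo $\mathcal J$. If $T$ is local and invertible modulo $\mathcal J$, then $\tau(T^*AT)=\tau(A)$.*

*Proof.* Modulo compacts, $\chi$ is central and self-adjoint. It is therefore a real scalar $s$ in each irreducible representation, and invertibility can be tested in these representations. For $s\ne0$, $A+is$ is invertible. The representations with $s=0$ are those of the quotient by $\mathcal J$. This proves the first claim. Linear homotopies give the stated invariances, and show that $\tau(A)=0$ for $A\ge0$.

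Let $T'$ invert $T$ modulo $\mathcal J$, and put $R=\left(\begin{smallmatrix}0&T\\-T'&0\end{smallmatrix}\right)$. Since $R^2=-1$ modulo $\mathcal J$, the path $\cos s+R\sin s$ joins $1$ to $R$ through invertibles modulo $\mathcal J$. Hence $A\oplus1$ is homotopic to $R^*(A\oplus1)R=T'^*T'\oplus T^*AT$. ∎

From now on, $A$ is the bounded self-adjoint operator on $V$ representing $h-E$.

**Lemma 6.** *The operator in (2) is Fredholm if and only if $A$ is invertible modulo $\mathcal J$. In that case $\mathcal I=\tau(A)$.*

*Proof.* Let $\iota:V\to L^2$ be the inclusion, $G=\iota^*\iota$ and $\Pi=(1+\chi)/2$. For real $s\ne0$ and $\lambda\in[0,1]$, the operator $A+is((1-\lambda)G+\lambda)$ is invertible. For $\lambda=0$ this is (H1), and for $\lambda>0$ its imaginary part is definite. The argument of Lemma 5 now shows that $A+i\chi G$ and $A+i\chi$ are Fredholm together, with equal indices.

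We have $A+i\chi G\equiv(A-iG)+2i\,\iota^*\Pi\iota$. Factor out $A-iG$, and recall that $1+XY$ and $1+YX$ are Fredholm together, with equal indices. This leads to
$$1+2i\,\Pi(H-E-i)^{-1},$$
which is the operator (2) for $g(\lambda)=\pi^{-1}\arg(\lambda-E+i)$.

The resolvent is local, so $\Pi$ and $C_0(H)$ commute modulo compacts. For $q\in[0,1]$, the function $1+q(e^{2\pi ig(\lambda)}-1)$ vanishes exactly at $(q,\lambda)=(\frac12,E)$, for every admissible $g$. A linear homotopy in $g$ finishes the proof. ∎

Call $\psi\in\mathcal M$ *interior* if its closed support in the plane lies in $\Omega\cap\{|\chi|\le c\}$ for some $c<\frac12$. Its extension by zero belongs to $\mathcal S$. Two local operators *agree in the interior* if $\psi R\psi\equiv\psi R'\psi$ for all interior $\psi$. This relation respects products, since each interior function has another one equal to $1$ on its support.

**Lemma 7.** *If $R$ is local, $R\sim0$, and $R$ agrees with $0$ in the interior, then $R\in\mathcal J$.*

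*Proof.* Given $\delta$, take $F$ with $F(0)=1$ and very small support. By property 1 of a cut, $\psi=F(\chi)(1-\phi_\delta)$ is interior. Modulo $\mathcal J$ we have $1=\phi_\delta+\psi$, and so $R=R\phi_\delta$. Let $\delta\to0$. ∎

Fix $\rho=F(\chi)$, with $F\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Multiplication by $\rho$ maps $L^2(\Omega)$ to $L^2(\mathbb R^2)$ and back.

**Lemma 8.** *Let $K$ be a self-adjoint local Fredholm operator on $L^2(\mathbb R^2)^N$, with $K\sim J$ for a constant Hermitian involution $J$. Let $P$ be its negative spectral projection.*

*(i) The index $C[K]=\operatorname{ind}(1+P(\omega_0-1))$ exists, and is additive and homotopy invariant.*

*(ii) The operator $\rho K\rho$ is local and invertible modulo $\mathcal J$, and $\tau(\rho K\rho)=C[K]$.*

*(iii) Let $R$ be local and invertible. If $R^*JR\sim J$, then $C[R^*KR]=C[K]+C[R^*JR]$. If $R\sim1$, then $C[R^*KR]=C[K]$.*

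*Proof.* (i) The projection $P$ is local and $P\sim P_0$. Hence $[P,\omega_0]\equiv[P-P_0,\phi_\delta\omega_0]$, whose essential norm tends to zero. So $1+P(\omega_0-1)$ is unitary modulo compacts. It depends continuously on $K$ in the Calkin algebra.

(ii) On the support of $\rho$, each element of $\mathcal M$ agrees with one of $\mathcal S$, so $\rho K\rho$ is local. If $K'$ is a parametrix of $K$, then $\rho K'\rho$ inverts $\rho K\rho$ modulo $\mathcal J$, by Lemma 7. Both sides of the asserted identity are therefore homotopy invariant.

Replace $K$ by $J+(1-\phi_\delta)(K-J)(1-\phi_\delta)$, which is close to $K$ in essential norm, and then deform it to its sign. Now $K=1-2P$, and $K$ acts as $J$ on $L^2(B_\delta)$.

Consider unimodular functions $v$ that agree outside $B_{\delta/2}$ with an element of $\mathcal S$. They commute with $P$ modulo compacts, and $\operatorname{ind}(1+P(v-1))$ is additive under products. If $v$ has winding number zero, it has an $n$-th root in this class for every $n$. Its index is then divisible by every $n$, so it is zero. Thus the index depends only on the winding number.

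Keeping $\rho$ fixed, sharpen $\chi$ until $Z\cap\partial\Omega\subset B_{\delta/2}$ and $\rho=1$ on $Z\cap\Omega$. Then $C[K]=\operatorname{ind}(1+P(\omega-1))$.

The contraction $S=\rho K\rho$ commutes with $\chi$ modulo compacts, and $(1-\chi^2)(1-S^2)\equiv0$. So the joint essential spectrum of $(S,\chi)$ lies on the boundary of the square $[-1,1]^2$. On that boundary, the functions
$$(s_1,s_2)\mapsto s_1+is_2\qquad\text{and}\qquad(s_1,s_2)\mapsto1+\tfrac{1-s_1}{2}\big(-e^{-i\pi s_2}-1\big)$$
are nonzero and have winding number one. They are homotopic, so
$$\tau(S)=\operatorname{ind}\big(1+\tfrac{1-S}2(\omega-1)\big).$$
Extended by the identity outside $\Omega$, the last operator equals $1+P(\omega-1)$ modulo compacts.

(iii) Conjugation by rotations of the two summands deforms $R\oplus1$ into $1\oplus R$. Apply these congruences to $K\oplus J$ in the first case and to $K\oplus1$ in the second. The germ at $p$ stays fixed, and $C[J]=C[R^*R]=0$. ∎

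## 4. The half-plane model

The Toeplitz algebra $\mathcal T$ consists of the operators $W(b)+\text{compact}$ on $L^2(\mathbb R_+)^N$, with symbol $b\in C(\mathbb R\cup\{\infty\},M_N)$. We use two classical facts.

- **Gohberg–Krein.** If $b$ is invertible, $\operatorname{ind}W(b)$ is the winding number of $\det b(l)$ as $l$ increases.
- **Cuntz [Cu].** Let $\mathcal T_0\subset\mathcal T$ be the ideal defined by $b(\infty)=0$. Then $K_*(C(X)\otimes\mathcal T_0)=0$ for every compact space $X$.

Let $\mathfrak B$ be the algebra of continuous maps $\mathfrak b:[-\infty,\infty]\to\mathcal T$ whose symbol at $l=\infty$ is independent of $k$. Put $(\kappa_kv)(y)=\langle k\rangle^{1/2}v(\langle k\rangle y)$. Let $\operatorname{Op}(\mathfrak b)$ act on $L^2(\mathbb R^2_+)^N$, after Fourier transformation in $x$, by $\kappa_k\mathfrak b(k)\kappa_k^{-1}$. This is a $*$-homomorphism.

The *interior symbol* $b(k,l)$ of $\mathfrak b$ is the symbol of $\mathfrak b(k)$ evaluated at $l/\langle k\rangle$. It belongs to $C(\mathbb B,M_N)$.

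**Lemma 9.** *The operator $\operatorname{Op}(\mathfrak b)$ is local. For $\psi\in C_c^\infty(\{y>0\})$ we have $\psi\operatorname{Op}(\mathfrak b)\psi\equiv\psi\,b(D)\psi$. Moreover,*
$$\lim_{\delta\to0}\|\phi_\delta\operatorname{Op}(\mathfrak b)\phi_\delta\|_{\rm ess}=\max_\pm\|\mathfrak b(\pm\infty)\|. \tag{5}$$

*Proof.* Write $\operatorname{Op}(\mathfrak b)=W(b)+L(D_x)$, where $L(k)=\kappa_kK(k)\kappa_k^{-1}$ and $K$ is continuous and compact-valued on $[-\infty,\infty]$. Recall that $f(x)L_0(D_x)$ is compact whenever $f$ and the compact-valued function $L_0$ are continuous and vanish at infinity. This applies to
$$L_0(k)=L(k+k')-L(k)\qquad\text{and}\qquad L_0(k)=(f_2(y)-f_2(0))L(k),\quad f_2\in C_c^\infty .$$
The first choice and Fourier inversion show that $f[f_1,L(D_x)]$ and $[f_1,L(D_x)]f$ are compact for $f,f_1\in C_c^\infty(\mathbb R_x)$. By the Leibniz rule, $[f_1,L(D_x)]$ is compact.

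The second choice, applied to $L$ and $L^*$, then shows that $L(D_x)$ commutes with $f_1(x)f_2(y)$ modulo compacts, and that their product is compact if $f_2(0)=0$. Approximation by sums of such products gives the first two claims.

If $\mathfrak b(\pm\infty)=0$, then $b$ and $L$ vanish at infinity, so $\phi_\delta\operatorname{Op}(\mathfrak b)$ is compact. This gives "$\le$" in (5). For "$\ge$", use the functions with Fourier transforms $j^{-1/2}f((k\mp j^2)/j)\,\kappa_kv$, where $f\in C_c^\infty$ and $v\in L^2(\mathbb R_+)^N$. As $j\to\infty$ they tend weakly to zero and concentrate at $p$, and $\operatorname{Op}(\mathfrak b)$ acts on them asymptotically by $v\mapsto\mathfrak b(\pm\infty)v$. ∎

**Lemma 10.** *The operator $\Theta$ is local, and $\psi\Theta\psi\equiv\psi\,\theta(D)\psi$ for $\psi\in C_c^\infty(\{y>0\})$. Moreover, $\Theta^*a_p\Theta=\operatorname{Op}(\mathfrak a)$ for some $\mathfrak a\in\mathfrak B$, with interior symbol $\theta^*a\theta$ and $\mathfrak a(\pm\infty)=\mathfrak a_\pm$.*

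*Proof.* The function $\Theta^{-1}v$ is the restriction to $y>0$ of $\theta(D)^{-1}\tilde v$, where $\tilde v\in V_b$ is any extension of $v$. In type II, the first $N/2$ components must be extended by zero. The first two claims therefore follow from the locality of $\theta(D)^{-1}$.

By homogeneity, $\Theta^*a_p\Theta=\operatorname{Op}(\mathfrak a)$, where $\mathfrak a(k)$ is the half-line form with $D_x$ replaced by $k/\langle k\rangle$, pulled back by $\vartheta$. It remains to check that $\mathfrak a\in\mathfrak B$.

In type I, $\vartheta_j-W(\theta_j(0,l))$ maps into the kernel of an ordinary differential operator. Hence $D_y^s\vartheta_j-W(l^s\theta_j(0,l))$ has finite rank for $s\le m_j$. The symbol $l^s\theta_j(0,l)$ is continuous at $\infty$, and vanishes there unless $s=m_j$. So only the terms without $D_x$ contribute at $l=\infty$.

In type II, the normal coefficient is off-diagonal in our basis. Its contribution consists of constant multiples of $W(l/(1\pm il))$. The tangential terms are products of Toeplitz operators whose symbols vanish at $\infty$. ∎

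In particular, the $\mathfrak a_\pm$ are self-adjoint Fredholm operators. The Shapiro–Lopatinskii condition says that they are invertible.

## 5. Proofs of Theorem 1 and Proposition 2

By Lemma 6, it suffices to study $\tau(A)$.

**Step 1: straightening.** The substitution (1) changes neither $\tau(A)$ nor the frozen problem. It also preserves $C(t)$. To see this, let $U$ be the unitary on $L^2$ induced by $\Phi$. Conjugated by $U$, the new bulk operator is $R^*A_tR$, with
$$R=t(D)^{-1}\Psi\,t(D)\,U^{-1}.$$
This operator is local and invertible. For smooth classical $t$, it is pseudodifferential of order zero with principal symbol $1$ over $p$, so $R\sim1$. The general case follows by approximation. Lemma 8(iii) gives $C[R^*A_tR]=C(t)$. Conjugation by $U$ only multiplies $\omega_0$ by a continuous unimodular function equal to $1$ near infinity, and such a function is null-homotopic.

We may thus assume that the problem is straight in $B$.

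**Step 2: necessity.** Suppose $A$ is invertible modulo $\mathcal J$. Since $\chi\sim0$, the germ of $A$ at $p$ is invertible. By Lemmas 4 and 10, so is the germ of $\operatorname{Op}(\mathfrak a)$. By (5), the algebra
$$\mathfrak B_\infty=\{(\mathfrak b(+\infty),\mathfrak b(-\infty)):\mathfrak b\in\mathfrak B\}$$
embeds as a unital $C^*$-subalgebra in the algebra of germs. Hence both $\mathfrak a_\pm$ are invertible.

**Step 3: the compactification selected by the boundary.** Assume now that both $\mathfrak a_\pm$ are invertible. The algebra $\mathfrak B_\infty$ is the sum of the constant matrices and the ideal $C(S^0)\otimes\mathcal T_0$. By Cuntz's theorem, $\mathfrak p=(\mathfrak p_+,\mathfrak p_-)$ has the $K_0$-class of a constant projection $P_0$.

After adding trivial bands, $\mathfrak p$ is therefore homotopic to $P_0$. So $\mathfrak u^*\mathfrak p\mathfrak u=P_0$ for a unitary $\mathfrak u\in\mathfrak B_\infty$ connected to $1$. The invertible element $(|\mathfrak a_+|^{-1/2},|\mathfrak a_-|^{-1/2})\,\mathfrak u$ is also connected to $1$, so it lifts to an invertible $\mathfrak w\in\mathfrak B$. With $J=1-2P_0$,
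$$(\mathfrak w^*\mathfrak a\mathfrak w)(\pm\infty)=J. \tag{6}$$

Let $w$ be the interior symbol of $\mathfrak w$, and put $t_*=\theta w$. Taking symbols in (6) shows that $t_*$ is a normalized compactification. By (6), $\mathfrak w(\pm\infty)$ maps the two eigenspaces of $J$ onto complementary subspaces on which $\mathfrak a_\pm$ is uniformly negative and uniformly positive. The projection $\mathfrak p_\pm$ maps the negative one isomorphically onto $\operatorname{ran}\mathfrak p_\pm$. Hence $\mathcal A(t_*)=0$.

**Step 4: comparison with the truncated bulk.** Put $T_p=\Theta\operatorname{Op}(\mathfrak w)$. Choose real $\phi_0,\phi_1\in\mathcal M$ such that

- $\phi_0\in C_c^\infty(B)$ equals $1$ near $Z\cap\partial\Omega$;
- $\phi_1$ is supported in $\operatorname{supp}\rho\cap\Omega$;
- $\phi_0^2+\phi_1^2=1$ on $\{|\chi|\le\frac12\}$.

Define local operators $T:L^2(\Omega)^N\to V$ and $T':V\to L^2(\Omega)^N$ by
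$$T=\phi_0T_p\phi_0+\phi_1t_*(D)\phi_1,\qquad T'=\phi_0T_p^{-1}\phi_0+\phi_1t_*(D)^{-1}\phi_1 .$$
Their germs at $p$ are $T_p$ and $T_p^{-1}$. By Lemmas 9 and 10, they agree in the interior with $t_*(D)$ and $t_*(D)^{-1}$. Lemma 7 shows that $T'$ inverts $T$ modulo $\mathcal J$.

By Lemma 4(b), $T^*AT$ agrees in the interior with $A_{t_*}$. By Lemma 4(c), (5) and (6),
$$T^*AT\sim\operatorname{Op}(\mathfrak w^*\mathfrak a\mathfrak w)\sim J .$$
The operator $\rho A_{t_*}\rho$ has the same two properties. Lemma 7 gives
$$T^*AT=\rho A_{t_*}\rho\pmod{\mathcal J}.$$
By Lemmas 5, 6 and 8, $A$ is invertible modulo $\mathcal J$ and
$$\mathcal I=\tau(A)=\tau(T^*AT)=\tau(\rho A_{t_*}\rho)=C(t_*).$$
This proves (a) and (c).

**Step 5: changing the compactification.** After adding trivial bands and multiplying by a constant unitary, any two compactifications have the same $J$. They then differ by a map $\gamma\in C(\mathbb B,GL_N)$ with boundary values in $U(J)$. Let $\deg\gamma$ be the winding number on $\partial\mathbb B$ of the determinant of the block $P_0\gamma P_0$.

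By Lemma 8(iii),
$$C(t\gamma)-C(t)=C[\gamma(D)^*J\gamma(D)]. \tag{7}$$
The right side is homotopy invariant, additive under products of maps $\gamma$, and unchanged by trivial bands.

The group $U(J)$ retracts onto its block-diagonal unitaries. The winding numbers of the two blocks sum to zero, because $\gamma$ extends to the disc. Since $\pi_2(GL_N)=0$, a map of degree zero is homotopic to $1$. Hence there is a universal integer $c_0$ with
$$C(t\gamma)=C(t)+c_0\deg\gamma. \tag{8}$$

Now let $t$ and $t\gamma$ be normalized. Deform $\gamma|_{\partial\mathbb B}$ to block-diagonal form and apply the Gohberg–Krein theorem to (4). Increasing $l$ runs counterclockwise on the right half-circle and clockwise on the left. Therefore
$$\mathcal A(t\gamma)=\mathcal A(t)-\deg\gamma .$$
Maps $\mathbb B\to U(J)$ have degree zero, so the choice of normalization is immaterial. Writing $t=t_*\gamma$, we obtain
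$$\mathcal I=C(t)+c_0\,\mathcal A(t).$$

**Step 6: the constant.** Take $E=0$, $V=H^1(\mathbb R^2_+)$ and
$$h(\psi,\psi)=\|\nabla\psi\|^2+\|\psi\|^2-2\int_{y=0}\bar\psi D_x\psi .$$
The bulk is positive, so $C(\theta)=0$. The forms $a_\pm=\|\psi\|_{H^1}^2\mp2|\psi(0)|^2$ are nondegenerate, with Morse indices $1$ and $0$. So $\mathcal A(\theta)=1$. Nondegeneracy also bounds the fibre inverses at large $|k|$, which gives (H1).

There is one edge branch, $1-3k^2$ for $k>0$. For steep $g$, the fibres of $e^{2\pi ig(H)}-1$ have rank at most one and compact support in $k$. The determinant of $e^{2\pi ig(H)}$ winds once. Replacing $(1+\chi)/2$ by $1_{x>0}$ changes (2) by a compact operator, so Gohberg–Krein gives $\mathcal I=1$. Hence $c_0=1$, which proves (b). ∎

**Proof of Proposition 2.** Part (i) follows from Lemma 8(i).

(ii) Since $\mathbb B$ is contractible, there is a compactification $t_0$ with $t_0^*(H_b(\xi)-E)t_0=J$ for all $\xi$. Then $C(t_0)=0$. A maximal negative subspace projects isomorphically onto $\mathcal E$, so $t_0|_{\operatorname{ran}P_0}$ gives a global frame. The winding number in the statement is $\deg(t_0^{-1}t)$, and (8) applies.

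(iii) For $s\in[0,1]$ put
$$G_s=(1-s)t(D)^2+s,\qquad Y_s=t(D)G_s^{-1/2},\qquad K_s=Y_s(H_b-E)Y_s,$$
with $Y_0=1$. Define $K_s^0$ in the same way from $H_0$. Then $K_0=H_b-E$ and $K_1=A_t$, while $\operatorname{sgn}K^0_s=\operatorname{sgn}(H_0-E)$ for all $s$.

The inverses $K_s^{-1}=G_s^{1/2}A_t^{-1}G_s^{1/2}$ are norm continuous on $[0,1]$, as are those of $K_s^0$. The differences $K_s-K_s^0=Y_sQY_s$ are uniformly bounded. So the integrand in
$$\operatorname{sgn}K_s-\operatorname{sgn}K_s^0=\frac1\pi\int_{\mathbb R}\big[(K_s-i\lambda)^{-1}-(K_s^0-i\lambda)^{-1}\big]\,d\lambda$$
is continuous in $s$ and uniformly $O((1+\lambda^2)^{-1})$. Hence $\operatorname{sgn}K_s$ is norm continuous.

For $s>0$, $K_s$ is local and $K_s\sim K_s^0$. Thus $\operatorname{sgn}K_s$ is local with germ $J$. This persists at $s=0$, and Lemma 8(i) concludes the proof. ∎

## 6. Shallow water

Three rules for computing $\mu_\pm$ follow from (4).

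- **(R1)** One may perturb $W(w_\pm)$ by a compact operator. One may also replace the spectral splitting by any $\mathfrak a_\pm$-orthogonal splitting into uniformly negative and positive parts. Indeed, such splittings come from equivalent inner products, which form a convex set.
- **(R2)** Along a continuous deformation of $(a_p,t)$, $\mu_\pm$ changes only by spectral flow. It drops by one when a negative direction turns positive.
- **(R3)** In type I, suppose $a_\pm$ is nondegenerate on the Dirichlet subspace $\mathcal V_0\subset\mathcal V$, where $r_j=m_j$. Let $\mathfrak m_\pm$ be its restriction to the finite-dimensional $a_\pm$-orthogonal complement. Then $\mu_\pm=\mu_\pm^{\rm Dir}+n_-(\mathfrak m_\pm)$, where $n_-$ counts negative eigenvalues. This follows from (R1), because the maps $\vartheta W(w_\pm)$ of the two problems differ by a compact operator into $\mathcal V$.

Let $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. Its eigenvectors are $e_\pm=(1,\pm i)/\sqrt2$, with $\sigma e_\pm=\pm e_\pm$.

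### 6.1 With odd viscosity

Let $\nu>0$, and let $f\in L^\infty$ be real. Give the height $\eta$ weight $0$ and the velocity $\mathbf u$ weight $1$. The model of [GT] has the form
$$h=2\operatorname{Re}\langle\eta,D\cdot\mathbf u\rangle-\nu\langle\nabla\mathbf u,\sigma\nabla\mathbf u\rangle+\langle\mathbf u,f\sigma\mathbf u\rangle+\operatorname{Re}\int_{\partial\Omega}\mathbf u^*(MD_{\rm tan}+M')\mathbf u$$
on $V=L^2\oplus\{\mathbf u\in H^1:\mathbf u|_{\partial\Omega}\in\mathcal N\}$. The matrices $M,M'$ are Hermitian, and $\partial\Omega$ is oriented with $\Omega$ on its left.

For constant data on the half-plane, integration by parts identifies $\dim\mathcal N=0,1,2$ with the families DD, ND/DN and NN of [GT]. Here $\mathcal N$, $M$ and $M'$ may vary. We allow either of two situations:

- $\Omega$ is any open set and $\mathbf u\in H_0^1$ (no slip);
- $\partial\Omega,\mathcal N,M,M'$ are uniformly smooth, and $\pm M-\nu\sigma$ are uniformly nondegenerate on $\mathcal N$.

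**Theorem 11.** *Let $E>0$ lie outside the bulk spectrum, and let $C$ be the Hall index of the bulk spectral projection below $E$. Let $p$ be a smooth boundary point with a cut. Suppose $\beta=1/(2\nu E)\ne1$, and define forms on $\mathcal N(p)$ by*
$$\mathfrak m_\pm=\pm\Big(M(p)-\nu+\nu\,\frac{1\mp\sigma}{1\mp\beta}\Big).$$
*The edge index exists if and only if both are nondegenerate, and then*
$$\mathcal I=C-1_{\{\beta>1\}}+n_-(\mathfrak m_+)-n_-(\mathfrak m_-).$$
*For constant $f>0$, and after any deformation of $f$ that keeps the gap open, $C=2$.*

*Proof. Hypotheses.* Eliminating $\eta$ from $h-i\lambda$ perturbs the velocity form by $O(1/\lambda)$. So (H1) holds if the velocity form minus $i\lambda$ has a uniformly bounded inverse for large $\lambda$.

For no slip, and in the bulk, this follows by testing against $\sigma\mathbf u$ and $\mathbf u$. In the smooth case, the frozen half-line velocity forms are Fredholm of index zero. They are injective for $\lambda\ne0$ because of their imaginary part, and for $\lambda=0$, $k\neq0$ by the assumption on $\pm M-\nu\sigma$. The problem is thus elliptic with parameter, and the bound follows by freezing coefficients [AV]. The bulk case also gives (H2).

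*The bulk index.* Let $H_0$ be the model with $f=-2E$, which is gapped at $E$. At large $\xi$, the unit eigenvectors of the outer bands are $(O(|\xi|^{-1}),e_\mp+o(1))$, with eigenvalues asymptotic to $\pm\nu|\xi|^2$. The flat band is spanned by $(f-\nu|\xi|^2,il,-ik)$.

It follows that $\operatorname{diag}(1,\langle\xi\rangle,\langle\xi\rangle)|H_0-E|^{-1/2}$ has invertible triangular radial limits. So $t=|H_0-E|^{-1/2}$ is a compactification, with $J=\operatorname{diag}(-1,-\sigma)$. After weighting, it maps the positive vector $(0,e_-)$ asymptotically to $\nu^{-1/2}(0,e_-)$.

Proposition 2(iii) gives $C(t)=C$. For constant $f>0$, the frame of the upper band regular at infinity is $(k-il)/(k+il)$ times a global frame [GT, §4.1]. The complementary bundle therefore has winding number $2$, and $C=2$ by Proposition 2(ii).

*A deformation.* Multiply the $\eta$–$\mathbf u$ coupling in $a_p$ by $s\in[0,1]$. The determinant of the symbol $a^s$ does not depend on $s$. At $s=0$, a constant rescaling of the Dirichlet $\theta$ is a compactification with $\mu_\pm^{\rm Dir}=0$. Continue it to normalized compactifications $t^s$.

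Each $a^s(\xi)$ has exactly one positive direction, so the pairing of two positive vectors never vanishes. The pairing of $(0,e_-)$ with the positive column of $t^s$ has winding number zero at $s=0$, hence for all $s$. The same holds for $t$. So $\deg(t^{-1}t^1)=0$, and we may compute with $t^1$.

*The half-line forms.* For $k=\pm1$ write $\mathbf u=u_+e_++u_-e_-$, and put
$$X=(k+\partial_y)u_+,\qquad Y=(k-\partial_y)u_- .$$
Then $D\cdot\mathbf u=(X+Y)/\sqrt2$. Completing the square in $\eta$ splits off a negative definite term and leaves
$$\nu\big(\|Y\|^2-\|X\|^2+s^2\beta\|X+Y\|^2\big)+k\,\mathbf u(0)^*(M-\nu)\mathbf u(0).$$
The $2\times2$ matrix of the bracket has determinant $-1$. Let $X_0,Y_0$ be the components of $X,Y$ along the unit vector $\sqrt2e^{-y}$. The orthogonal components are free variables, and they contribute a nondegenerate summand.

- For $k=1$, we have $Y_0=\sqrt2u_-(0)$. The variable $X_0$ is free, with coefficient $s^2\beta-1$.
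- For $k=-1$, we have $X_0=-\sqrt2u_+(0)$. The variable $Y_0$ is free, with coefficient $s^2\beta+1$.

Setting $\mathbf u(0)=0$ and using (R2) gives $\mu_+^{\rm Dir}=-1_{\{\beta>1\}}$ and $\mu_-^{\rm Dir}=0$.

At $s=1$, eliminating the free variable leaves $2\nu|u_-(0)|^2/(1-\beta)$ for $k=1$, and $-2\nu|u_+(0)|^2/(1+\beta)$ for $k=-1$. Adding the boundary term gives exactly $\mathfrak m_\pm$. Rule (R3) and Theorem 1 finish the proof. ∎

As a check, for $\dim\mathcal N=2$ the form $\mathfrak m_\pm$ degenerates at
$$E=\pm\frac{\det(M-\nu)}{2\nu\det(M\mp\nu\sigma)} .$$
These are the heights of the flat asymptotes found in [GT].

For $E<1/(2\nu)$, a no-slip coast has $\mathcal I=C-1$, whatever its shape. The slip condition with $\mathcal N$ tangent and $M=-\nu$ has $\mathcal I=C$. The violation of the naive correspondence therefore survives both curvature and disorder.

### 6.2 The Kelvin wave

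The inviscid model with wave speed $c(x,y)>0$ and an impermeable coast has the form
$$h=2\operatorname{Re}\langle\mathbf u,cD\eta\rangle+\langle\mathbf u,f\sigma\mathbf u\rangle,\qquad V=H^1(\Omega)\oplus L^2(\Omega)^2 .$$
Now $\eta$ has weight $1$ and $\mathbf u$ has weight $0$.

**Theorem 12.** *Let $\Omega$ be any open set with a smooth boundary point $p$ and a cut at $p$. Let $c,1/c,f\in L^\infty(\mathbb R^2)$ be continuous at $p$. Suppose*
$$0<E<\inf f,\qquad \sup\frac{f-E}{c^2}<\inf\frac{f+E}{c^2}.$$
*Then $\mathcal I=1$. In particular, for constant $c$ and $f>0$, the whole gap $(0,f)$ lies in the essential spectrum of $H$.*

*Proof.* Eliminating $\mathbf u$ from $h-\zeta$ leaves
$$-\zeta\|\eta\|^2-\langle D\eta,\,c^2(f\sigma-\zeta)^{-1}D\eta\rangle .$$
For nonreal $\zeta$ its imaginary part is coercive, which gives (H1).

On the plane, $\langle D\eta,\sigma D\eta\rangle=0$. Choose $\kappa$ with $1/\kappa$ strictly between the supremum and the infimum in the hypothesis. Then $c^2(f\sigma-E)^{-1}-\kappa\sigma$ is uniformly positive. So the reduced bulk form at $\zeta=E$ is negative definite, which gives (H2).

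Define $t$ by completing the square in $\mathbf u$, with coefficients frozen at $p$:
$$\eta=b\,\lambda_-^{-1}\eta',\qquad \mathbf u=|f\sigma-E|^{-1/2}\mathbf u'-c(f\sigma-E)^{-1}\xi\,\eta .$$
For a suitable constant $b>0$ this is a compactification, with $J=\operatorname{diag}(-1,\sigma)$. Interpolating $f/c^2$ and $1/c^2$ linearly to their values at $p$ preserves the hypotheses. At the end of this deformation, the negative projection of $A_t$ is constant. Hence $C(t)=0$.

The same substitution reduces $a_\pm$ to the direct sum of $\sigma$ and
$$-\frac{c^2}{f^2-E^2}\Big(E\|\eta\|_{H^1}^2\pm f|\eta(0)|^2\Big).$$
We have $0<E<f$, and the trace inequality $|\eta(0)|\le\|\eta\|_{H^1}$ is sharp. So this form is negative definite for the upper sign. For the lower sign it is nondegenerate, with exactly one positive direction. By (R1), $\mu_+=0$ and $\mu_-=-1$. Theorem 1 gives $\mathcal I=1$. ∎

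In this compactification the Kelvin wave comes entirely from the boundary anomaly. Its protection requires no odd viscosity.

## 7. Even dimensions

Let $d\ge4$ be even, with coordinates $(x,y)\in\mathbb R^{d-1}\times\mathbb R$. Let $\Gamma_1,\dots,\Gamma_{d-1}$ be anticommuting Hermitian involutions, acting irreducibly on an auxiliary tensor factor. Put
$$\omega_0=\Big(y-i\sum_jx_j\Gamma_j\Big)\Big/|(x,y)| .$$
A cut is now $\chi=\sum_j\chi_j\Gamma_j$, where $\vec\chi$ takes values in the closed unit ball and has properties 1 and 2. In place of property 3, we require that $\omega=-e^{-i\pi\chi}$ be homogeneous of degree zero outside a compact set, and homotopic to $\omega_0$ on large spheres. Hypotheses (H1)–(H3), compactifications, and formulas (2) and (3) are unchanged.

**Theorem 13.** *The edge index exists if and only if the frozen half-line forms at $p$ are nondegenerate for all $k\in S^{d-2}$. In that case, after adding trivial bands, the frozen problem determines a compactification $t_*$ with $\mathcal I=C(t_*)$. For any other compactification $t$, the difference $\mathcal I-C(t)$ depends only on $t$ and the frozen problem.*

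*Proof.* Sections 3 and 4 and Steps 1–4 apply with three changes.

1. Define $\mathcal M$ using smooth functions of $\vec\chi$, and let $\mathcal J$ be generated by the $\chi_j$ and the compacts. In an irreducible representation, $\vec\chi$ becomes a vector $s$. The matrix $s\cdot\Gamma$ has eigenvalues $\pm|s|$, so the proofs of Lemmas 5 and 6 apply on each eigenspace.
2. In Lemma 8(ii), replace the argument with roots by a homotopy. Outside $B_{\delta/2}$, both $\omega$ and $\omega_0$ extend continuously to the compact shell $S^{d-1}\times[\delta/2,\infty]$, and they are homotopic there.
3. In Section 4, replace $[-\infty,\infty]$ by the radial compactification of $\mathbb R^{d-1}$, and $\{\pm\infty\}$ by $S^{d-2}$. Step 3 then uses Cuntz's theorem with $X=S^{d-2}$.

The last assertion is formula (7), whose proof does not use the dimension. ∎
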